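\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the Determinantal Formula]
{A Short Proof of the Determinantal Formula for Orthogonal
Polynomials Associated with Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the determinantal formula of van Diejen,
Lapointe, and Morse for the eigenbasis of a regular triangular
operator. One linear equation and one row operation produce the
eigenbasis, the determinant, and the recurrence for the
coefficients. We also give a self-contained derivation of the
resulting formulas for the Heckman-Opdam and Macdonald
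polynomials, treating equal and unequal parameters together.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}\label{sec1}
The purpose of this note is to simplify the proof of the
determinantal construction of van Diejen, Lapointe, and Morse
\cite{die-lap-mor}. Their main theorem writes each monic
eigenfunction of a regular triangular operator as a Hessenberg
determinant. It yields explicit monomial expansions for the
Heckman-Opdam polynomials \cite{hec-sch} of any irreducible root
system, and for the Macdonald polynomials \cite{mac:orthogonal} of
any reduced one whose dual has a minuscule weight. We prove the
general theorem and these applications in the same generality
(Theorem 3.1, Corollaries 3.2 and 3.3, and Theorems 5.4, 6.5 and
7.1 in the arXiv version of Ref.~\cite{die-lap-mor}; in the last
of these a constant factor has to be restored).

The existing proof goes back to the work of Lapointe, Lascoux, and
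Morse on type $A$ \cite{lap-las-mor1,lap-las-mor2}, and the same
scheme has since been used in superspace \cite{des-lap-mat}. It
starts from the determinant, applies the operator to it, and shows
that a second determinant vanishes. A separate lemma on Hessenberg
matrices then gives a recurrence for the coefficients. We go in the
opposite direction. The eigenvalue equation already \emph{is} the
recurrence, and its solution is the row operation that evaluates
the determinant. Neither the second determinant nor the lemma is
needed.

The applications become shorter as well. For the Heckman-Opdam
polynomials, one geometric sum gives both the triangularity and
the matrix elements. For the Macdonald polynomials, we multiply
the operator by the Weyl denominator; the top term then shows the
triangularity and the eigenvalue, and the remaining coefficients
are the matrix elements. This replaces the straightening of
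characters, the specialization $t=1$, and the formula for unequal
parameters that Ref.~\cite{die-lap-mor} imports from
Ref.~\cite{mac:orthogonal}. A single convexity lemma gives
regularity in all cases. For the Macdonald operator it does so at
every point of the range $0<q,t_\alpha<1$, whereas the Taylor
expansion in Ref.~\cite{die-lap-mor} treats generic $q,t$. Nothing
from the theory of either family of polynomials is assumed.

The tools are classical, and our contribution is their
arrangement. The row operation is the usual proof of Schur's
formula for a block determinant. Solving the triangular system
directly is Sutherland's method \cite{sut}; for its solution by
iteration see also Langmann \cite[Appendix C]{lan}. The geometric
sum is the divided difference of Heckman's Dunkl operators
\cite{hec}. Deforming the Weyl denominator is Macdonald's device
\cite[Section VI.3]{mac:symmetric}, \cite[Section
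5]{mac:orthogonal}, and the two symmetry proofs, included for
completeness, are the standard ones \cite{hec-sch,mac:orthogonal}.
The convexity lemma is a strict form of Schur convexity for
reflection groups, as studied by Eaton and Perlman \cite{eat-per};
for monotonicity of the eigenvalues in type $A$, compare
\cite[Lemma 5.4]{dia-ram}.

Section \ref{sec2} fixes the notation, and Section \ref{sec3}
proves the main theorem. Section \ref{sec4} explains how it applies
to orthogonal polynomials. The two families are treated in Sections
\ref{sec5} (Heckman-Opdam) and \ref{sec6} (Macdonald).

\section{Triangular Operators}\label{sec2}
Fix an irreducible root system $R$, possibly nonreduced, spanning
a Euclidean space $E$. We write $R^+$ for the positive roots,
$r_\alpha$ for the reflection in $\alpha$, $W$ for the Weyl group,
and $\mathcal{P}\supset\mathcal{P}^+$ for the weights and the
dominant weights. The orbit and the stabilizer of $x\in E$ are
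$W(x)$ and $W_x$. The relation $\mu\preceq\lambda$ means that
$\lambda-\mu$ is a sum of positive roots. Recall that a dominant
weight $\lambda$ satisfies $w\lambda\preceq\lambda$ for all
$w\in W$, and that only finitely many dominant weights lie below
it \cite[Chapter VI]{bou}.

Let $\mathcal{A}$ be the group algebra of $\mathcal{P}$ over a
field $\mathbb{K}$, with basis $e^\kappa$, $\kappa\in\mathcal{P}$.
The sums $m_\kappa=\sum_{\xi\in W(\kappa)}e^\xi$ with $\kappa$
dominant form a basis of the invariants $\mathcal{A}^W$. From now
on $\lambda,\mu,\nu$ denote dominant weights.

\begin{definition}
We call a linear operator $D$ on $\mathcal{A}^W$ {\em triangular}
if for every $\mu$ there is a scalar $\epsilon_\mu$ with
$Dm_\mu-\epsilon_\mu m_\mu\in\text{Span}\{m_\nu\mid\nu\prec\mu\}$.
It is {\em regular} if moreover $\mu\prec\lambda$ implies
$\epsilon_\mu\neq\epsilon_\lambda$.
\end{definition}

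\section{Determinantal Diagonalization}\label{sec3}
Let $D$ be triangular, and let $\{s_\nu\}$ be any basis of
$\mathcal{A}^W$ that is unitriangular with respect to the
monomials. Then
\begin{equation}\label{ab}
m_\mu=\sum_{\nu\preceq\mu}a_{\mu\nu}\,s_\nu ,\qquad
Dm_\mu=\sum_{\nu\preceq\mu}b_{\mu\nu}\,s_\nu ,
\end{equation}
with $a_{\mu\mu}=1$ and $b_{\mu\mu}=\epsilon_\mu$. Given $\lambda$,
we put
\begin{equation*}
d_{\mu\nu}=b_{\mu\nu}-\epsilon_\lambda a_{\mu\nu},\qquad
\mathcal{E}_\lambda=\prod_{\mu\prec\lambda}
(\epsilon_\lambda-\epsilon_\mu),
\end{equation*}
with $d_{\mu\nu}=0$ unless $\nu\preceq\mu$. List the dominant
weights $\mu\preceq\lambda$ as
$\lambda^{(1)},\ldots,\lambda^{(n)}=\lambda$ in any order refining
$\prec$, and abbreviate $d_{jk}=d_{\lambda^{(j)}\lambda^{(k)}}$.
Thus $d_{jj}=\epsilon_{\lambda^{(j)}}-\epsilon_\lambda$.

\begin{theorem}[Determinantal Formula \cite{die-lap-mor}]\label{df:thm}
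Let $D$ be regular. For each $\lambda$ there is exactly one
polynomial $p_\lambda=\sum_{j=1}^n c_j\,m_{\lambda^{(j)}}$ with
$c_n=1$ and $Dp_\lambda=\epsilon_\lambda p_\lambda$. These
polynomials form a basis of $\mathcal{A}^W$, and
\begin{equation}\label{det}
p_\lambda=\frac{1}{\mathcal{E}_\lambda}
\begin{vmatrix}
m_{\lambda^{(1)}} & d_{11} & 0 & \cdots & 0\\
m_{\lambda^{(2)}} & d_{21} & d_{22} & \ddots & \vdots\\
\vdots & \vdots & \vdots & \ddots & 0\\
m_{\lambda^{(n-1)}} & d_{n-1,1} & d_{n-1,2} & \cdots & d_{n-1,n-1}\\
m_{\lambda^{(n)}} & d_{n1} & d_{n2} & \cdots & d_{n,n-1}
\end{vmatrix}.
\end{equation}
For $k<n$ the coefficients satisfy
\begin{equation}\label{rec}
c_k=\frac{1}{\epsilon_\lambda-\epsilon_{\lambda^{(k)}}}
\sum_{j>k}c_j\,d_{jk}
=\sum_{\substack{r\geq 1\\ n=j_0>j_1>\cdots>j_r=k}}\;\prod_{i=1}^r
\frac{d_{j_{i-1}j_i}}{\epsilon_\lambda-\epsilon_{\lambda^{(j_i)}}}.
\end{equation}
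\end{theorem}

\begin{proof}
Write the matrix in Eq.~\eqref{det} as
$\left(\begin{smallmatrix}\mathbf{m}&L\\
m_\lambda&\mathbf{d}\end{smallmatrix}\right)$, where $L$ is lower
triangular with $\det L=(-1)^{n-1}\mathcal{E}_\lambda\neq0$. Let
$\mathbf{s}$ be the column $(s_{\lambda^{(k)}})_{k<n}$. Since
$d_{nn}=0$, Eq.~\eqref{ab} gives, for any row
$\mathbf{c}=(c_k)_{k<n}$,
\begin{equation*}
(D-\epsilon_\lambda)(m_\lambda+\mathbf{c}\,\mathbf{m})
=(\mathbf{d}+\mathbf{c}L)\,\mathbf{s}.
\end{equation*}
The eigenvalue equation is therefore $\mathbf{d}+\mathbf{c}L=0$,
which has a unique solution. Adding $\mathbf{c}$ times the upper
block to the last row gives
\begin{equation*}
\begin{vmatrix}\mathbf{m}&L\\ m_\lambda&\mathbf{d}\end{vmatrix}
=\begin{vmatrix}\mathbf{m}&L\\ p_\lambda&0\end{vmatrix}
=(-1)^{n-1}p_\lambda\det L=\mathcal{E}_\lambda\,p_\lambda .
\end{equation*}
The first equality in Eq.~\eqref{rec} is the $k$th component of
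$\mathbf{d}+\mathbf{c}L=0$, and the second is its iteration. The
$p_\lambda$ form a basis because they are unitriangular.
\end{proof}

\section{Orthogonal Polynomials}\label{sec4}
Take $\mathbb{K}=\mathbb{C}$ and view $e^\kappa$ as the function
$e^{i\langle\kappa,x\rangle}$ on the torus
$\mathbb{T}=E/2\pi\mathcal{Q}^\vee$, where $\mathcal{Q}^\vee$ is
the coroot lattice. Fix $W$-invariant parameters $g_\alpha\geq0$
and put $\rho_g=\frac12\sum_{\alpha\in R^+}g_\alpha\alpha$. We
consider the two weight functions
\begin{equation*}
\Delta^{HO}=\prod_{\alpha\in R^+}|1-e^\alpha|^{2g_\alpha}
\qquad\text{and}\qquad
\Delta^M=|\Delta_+|^2,\quad
\Delta_+=\prod_{\alpha\in R^+}
\frac{(e^\alpha;q)_\infty}{(t_\alpha e^\alpha;q)_\infty}.
\end{equation*}
In the second case $R$ is reduced, $0<q<1$,
$t_\alpha=q^{g_\alpha}<1$, and
$(z;q)_\infty=\prod_{j\geq0}(1-zq^j)$. Both functions are
continuous, $W$-invariant, and positive almost everywhere, so each
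defines an inner product
$\langle f,h\rangle_\Delta=|W|^{-1}\int_{\mathbb{T}}
f\,\overline{h}\,\Delta\,\text{d}x$ on $\mathcal{A}^W$.

\begin{definition}
Let $V_\lambda=\text{Span}\{m_\mu\mid\mu\prec\lambda\}$, and let
$p_{\lambda,\Delta}$ be the element of $m_\lambda+V_\lambda$
orthogonal to $V_\lambda$. It is the {\em Heckman-Opdam
polynomial} if $\Delta=\Delta^{HO}$, and the {\em Macdonald
polynomial} if $\Delta=\Delta^M$.
\end{definition}

To apply Theorem \ref{df:thm} we need a regular triangular operator
having $p_{\lambda,\Delta}$ as an eigenfunction. The next two
lemmas serve for both families.

\begin{lemma}[Eigenfunctions]\label{eig:lem}
If $D$ is triangular and symmetric with respect to
$\langle\cdot,\cdot\rangle_\Delta$, then
$Dp_{\lambda,\Delta}=\epsilon_\lambda p_{\lambda,\Delta}$.
\end{lemma}

\begin{proof}
Both $u=(D-\epsilon_\lambda)p_{\lambda,\Delta}$ and $Du$ lie in
$V_\lambda$. Hence $\langle u,u\rangle_\Delta=\langle
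p_{\lambda,\Delta},(D-\overline{\epsilon_\lambda})u\rangle_\Delta=0$.
\end{proof}

\begin{lemma}[Monotonicity]\label{mon:lem}
Let $F:E\to\mathbb{R}$ be smooth, strictly convex, and
$W$-invariant. If $\mu\prec\lambda$, then
$F(\mu+\rho_g)<F(\lambda+\rho_g)$.
\end{lemma}

\begin{proof}
Put $x=\mu+\rho_g$ and let $\alpha$ be a simple root. Since
$r_\alpha$ permutes the positive roots not proportional to
$\alpha$, we have $r_\alpha x=x-k\alpha$ with $k\geq0$. The convex
function $s\mapsto F(x+s\alpha)$ is symmetric about $s=-k/2$, so
its derivative $\langle\nabla F(x),\alpha\rangle$ at $s=0$ is
nonnegative. As $\lambda-\mu$ is a nonempty sum of simple roots,
$F(\lambda+\rho_g)>F(x)+\langle\nabla F(x),\lambda-\mu\rangle\geq
F(x)$.
\end{proof}

\section{Heckman-Opdam Polynomials}\label{sec5}

\subsection{The differential operator}
Put $\partial_y e^\kappa=\langle\kappa,y\rangle e^\kappa$ for
$y\in E$, and let $\{y_j\}$ be an orthonormal basis of $E$. The
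hypergeometric differential operator is
\begin{equation*}
D=\sum_j\partial_{y_j}^2+\sum_{\alpha\in R^+}g_\alpha\,
\frac{1+e^{-\alpha}}{1-e^{-\alpha}}\,\partial_\alpha .
\end{equation*}
It commutes with $W$, because the term indexed by $\alpha$ is
unchanged under $\alpha\mapsto-\alpha$.

\begin{lemma}[Action on Monomials]\label{ho:lem}
We have
\begin{equation}\label{ho-action}
Dm_\mu=\langle\mu,\mu+2\rho_g\rangle\,m_\mu+
\sum_{\alpha\in R^+}g_\alpha\langle\mu,\alpha\rangle
\sum_{0<\ell<\langle\mu,\alpha^\vee\rangle}
\frac{|W_{\mu-\ell\alpha}|}{|W_\mu|}\,m_{\mu-\ell\alpha},
\end{equation}
and $D$ is triangular with
$\epsilon_\mu=\langle\mu+\rho_g,\mu+\rho_g\rangle-
\langle\rho_g,\rho_g\rangle$.
\end{lemma}

\begin{proof}
Let $S=\sum_{w\in W}w$, so that $Se^\kappa=|W_\kappa|m_\kappa$ and
$|W_\mu|Dm_\mu=S(De^\mu)$. Put $k=\langle\mu,\alpha^\vee\rangle$.
Using $Sr_\alpha=S$ on the second fraction below, we get
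\begin{equation*}
S\Bigl(\frac{1+e^{-\alpha}}{1-e^{-\alpha}}\,e^\mu\Bigr)
=S\Bigl(\frac{e^\mu}{1-e^{-\alpha}}-\frac{e^\mu}{1-e^{\alpha}}\Bigr)
=S\Bigl(\frac{e^\mu-e^{\mu-k\alpha}}{1-e^{-\alpha}}\Bigr)
=\sum_{0\leq\ell<k}Se^{\mu-\ell\alpha}.
\end{equation*}
This gives Eq.~\eqref{ho-action}, the terms with $\ell=0$
contributing $2\langle\mu,\rho_g\rangle m_\mu$. For $0<\ell<k$ and
$w\in W$, the weight $w(\mu-\ell\alpha)$ lies strictly between
$w\mu$ and $wr_\alpha\mu$ on a root string. It is therefore
strictly below one of the two, and hence strictly below $\mu$.
\end{proof}

\subsection{Determinantal construction}
For $\nu\prec\mu$, let $n_{\mu\nu}(\alpha)$ be the number of
integers $\ell$ with $0<\ell<\langle\mu,\alpha^\vee\rangle$ and
$\mu-\ell\alpha\in W(\nu)$.

\begin{theorem}[Determinantal Construction]\label{ho:thm}
For all $g_\alpha\geq0$, the Heckman-Opdam polynomial is given by
Eqs.~\eqref{det} and \eqref{rec}, with $\epsilon_\mu$ as in Lemma
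\ref{ho:lem} and
\begin{equation*}
d_{\mu\nu}=\frac{|W_\nu|}{|W_\mu|}\sum_{\alpha\in R^+}
g_\alpha\langle\mu,\alpha\rangle\,n_{\mu\nu}(\alpha)
\qquad(\nu\prec\mu).
\end{equation*}
\end{theorem}

\begin{proof}
With $s_\nu=m_\nu$, the entries are those of
Eq.~\eqref{ho-action}. The operator is regular by Lemma
\ref{mon:lem} with $F(x)=\langle x,x\rangle$. In view of Lemma
\ref{eig:lem} and Theorem \ref{df:thm}, it remains to check
symmetry. On the torus, $\partial_y$ is $-i$ times the directional
derivative, and $\Delta=\Delta^{HO}$ is the product of the
functions $|2\sin\frac12\langle\alpha,x\rangle|^{2g_\alpha}$.
Hence $Df=-\Delta^{-1}\,\text{div}(\Delta\nabla f)$ away from the
walls. The function $\Delta$ is absolutely continuous on lines
transversal to the walls and has an integrable gradient, so we may
integrate by parts:
\begin{equation*}
\langle Df,h\rangle_\Delta=\frac1{|W|}\int_{\mathbb{T}}
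\nabla f\cdot\overline{\nabla h}\;\Delta\,\text{d}x
=\langle f,Dh\rangle_\Delta .\qedhere
\end{equation*}
\end{proof}

\begin{remark}
A line meets the sphere through $W(\nu)$ in at most two points. On
the line $\mu+\mathbb{R}\alpha$ these are exchanged by $r_\alpha$,
which sends $\ell$ to $k-\ell$, where
$k=\langle\mu,\alpha^\vee\rangle$. So $n_{\mu\nu}(\alpha)$ vanishes
unless $\mu-\ell\alpha\in W(\nu)$ for a (unique)
$1\leq\ell\leq k/2$. In that case it equals $1$ if $\ell=k/2$ and
$2$ otherwise. This is the description used in
Ref.~\cite{die-lap-mor}.
\end{remark}

\section{Macdonald Polynomials}\label{sec6}
Now let $R$ be reduced, and let $\pi\neq0$ be a minuscule weight of
$R^\vee$, so that $\langle\pi,\alpha\rangle\in\{0,1\}$ for
$\alpha\in R^+$. Put $\rho=\frac12\sum_{\alpha\in R^+}\alpha$ and
$J=\sum_{w\in W}\det(w)\,w$. We use the following textbook facts
\cite[Chapter VI, \S3]{bou}. The Weyl denominator
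$\delta=\prod_{\alpha\in R^+}(e^{\alpha/2}-e^{-\alpha/2})$ equals
$Je^\rho$. Each $\nu+\rho$ is a weight with trivial stabilizer, and
the elements $Je^{\nu+\rho}$ form a basis of the anti-invariants in
$\mathcal{A}$. The characters $\chi_\nu=\delta^{-1}Je^{\nu+\rho}$
form a unitriangular basis of $\mathcal{A}^W$. Consequently, if
$u\in\mathcal{A}$ is anti-invariant, then
\begin{equation}\label{read}
\delta^{-1}u=\sum_{\nu}\,
(\text{coefficient of }e^{\nu+\rho}\text{ in }u)\,\chi_\nu .
\end{equation}

\subsection{The difference operator}
Put $T_ye^\kappa=q^{\langle\kappa,y\rangle}e^\kappa$. The Macdonald
operator acts on $f\in\mathcal{A}^W$ by
\begin{equation*}
Df=\frac1{|W_\pi|}\sum_{w\in W}w(\Phi\,T_\pi f),\qquad
\Phi=\prod_{\alpha\in R^+}
\frac{1-t_\alpha^{\langle\pi,\alpha\rangle}e^\alpha}{1-e^\alpha}.
\end{equation*}
For $\tau\in W(\pi)$ and $x\in E$ we define
\begin{equation*}
\delta_\tau=\prod_{\alpha\in R^+}
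\bigl(t_\alpha^{\langle\tau,\alpha\rangle/2}e^{\alpha/2}-
t_\alpha^{-\langle\tau,\alpha\rangle/2}e^{-\alpha/2}\bigr),\qquad
F(x)=q^{\langle\pi,\rho_g\rangle}\sum_{\tau\in W(\pi)}
q^{\langle\tau,x\rangle}.
\end{equation*}

\begin{lemma}[Action on Monomials]\label{mac:lem}
We have
\begin{equation}\label{mac-action}
\delta\,Dm_\mu
=\frac{q^{\langle\pi,\rho_g\rangle}}{|W_\pi|}\,
J(\delta_\pi\,T_\pi m_\mu)
=q^{\langle\pi,\rho_g\rangle}\sum_{\tau\in W(\pi)}
\delta_\tau\,T_\tau m_\mu ,
\end{equation}
and $D$ is triangular with $\epsilon_\mu=F(\mu+\rho_g)$.
\end{lemma}

\begin{proof}
The first equality holds because
$\delta\Phi=q^{\langle\pi,\rho_g\rangle}\delta_\pi$. Each factor of
$\delta_\pi$ changes sign under $\alpha\mapsto-\alpha$, so
$w\delta_\pi=\det(w)\,\delta_{w\pi}$, which gives the second. By
the middle expression, $\delta\,Dm_\mu$ is an anti-invariant
element of $\mathcal{A}$. By the last, it equals
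$F(\mu+\rho_g)e^{\mu+\rho}$ plus terms with exponents
$\prec\mu+\rho$, since the top terms of $\delta_\tau$ and
$T_\tau m_\mu$ are $q^{\langle\tau,\rho_g\rangle}e^\rho$ and
$q^{\langle\tau,\mu\rangle}e^\mu$. Now apply Eq.~\eqref{read}.
\end{proof}

\subsection{Determinantal construction}
For $\xi\in W(\nu+\rho)$, let $w_\xi$ be the element of $W$ with
$w_\xi\xi=\nu+\rho$. For $X\subset R^+$ put
\begin{equation*}
\sigma(X)=\rho-\sum_{\alpha\in X}\alpha,\qquad
\sigma_g(X)=\rho_g-\sum_{\alpha\in X}g_\alpha\alpha ,
\end{equation*}
and write $\epsilon_\kappa=F(\kappa+\rho_g)$ for every
$\kappa\in\mathcal{P}$, dominant or not.

\begin{theorem}[Determinantal Construction]\label{mac:thm}
For all $0<q,t_\alpha<1$, and also for indeterminate parameters,
the Macdonald polynomial is given by Eqs.~\eqref{det} and
\eqref{rec} with
$d_{\mu\nu}=b_{\mu\nu}-\epsilon_\lambda a_{\mu\nu}$, where
\begin{align*}
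a_{\mu\nu}&=\sum_{\substack{\kappa\in W(\mu)\\
\kappa+\rho\in W(\nu+\rho)}}\det(w_{\kappa+\rho}),\\
b_{\mu\nu}&=\frac{q^{\langle\pi,\rho_g\rangle}}{|W_\pi|}
\sum_{\substack{\kappa\in W(\mu),\;X\subset R^+\\
\kappa+\sigma(X)\in W(\nu+\rho)}}
(-1)^{|X|}\det(w_{\kappa+\sigma(X)})\,
q^{\langle\pi,\kappa+\sigma_g(X)\rangle}.
\end{align*}
If all $t_\alpha$ are equal, then
\begin{equation*}
d_{\mu\nu}=\sum_{\substack{\kappa\in W(\mu)\\
\kappa+\rho\in W(\nu+\rho)}}\det(w_{\kappa+\rho})\,
(\epsilon_\kappa-\epsilon_\lambda).
\end{equation*}
\end{theorem}

\begin{proof}
Take $s_\nu=\chi_\nu$. By Eq.~\eqref{read}, $a_{\mu\nu}$ and
$b_{\mu\nu}$ are the coefficients of $e^{\nu+\rho}$ in
$\delta m_\mu=J(e^\rho m_\mu)$ and in Eq.~\eqref{mac-action}.
Multiplying out
$\delta_\pi=\sum_X(-1)^{|X|}q^{\langle\pi,\sigma_g(X)\rangle}
e^{\sigma(X)}$ gives the stated values. If all $g_\alpha$ equal
$g$, then $\delta_\tau=T_{g\tau}\delta=\sum_w\det(w)\,
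q^{\langle\tau,w\rho_g\rangle}e^{w\rho}$. The last expression in
Eq.~\eqref{mac-action} then becomes
\begin{equation*}
\sum_{w\in W}\sum_{\kappa\in W(\mu)}\det(w)\,F(\kappa+w\rho_g)\,
e^{\kappa+w\rho}
=J\Bigl(\sum_{\kappa\in W(\mu)}\epsilon_\kappa\,e^{\kappa+\rho}\Bigr)
\end{equation*}
upon replacing $\kappa$ by $w\kappa$, and the last formula of the
theorem follows.

Let $0<q,t_\alpha<1$. The orbit $W(\pi)$ spans $E$, as $R$ is
irreducible. So $F$ is strictly convex, and $D$ is regular by Lemma
\ref{mon:lem}. Next, $\Delta_+$ is an absolutely convergent power
series in the $e^\alpha$, $\alpha\in R^+$, and
$T_\pi\Delta_+=\Phi\Delta_+$ because
$\langle\pi,\alpha\rangle\in\{0,1\}$. The $W$-invariance of $f$,
$h$ and $\Delta=\Delta^M$ thus gives
\begin{equation*}
|W_\pi|\,\langle Df,h\rangle_\Delta
=\int_{\mathbb{T}}\Phi\,(T_\pi f)\,\overline{h}\,\Delta\,\text{d}x
=\int_{\mathbb{T}}T_\pi(f\Delta_+)\,\overline{h\Delta_+}\,\text{d}x .
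\end{equation*}
This form is Hermitian by Parseval's identity, since $T_\pi$
multiplies each Fourier coefficient by a real number. Lemma
\ref{eig:lem} and Theorem \ref{df:thm} now prove the claim.

Finally, Lemma \ref{mac:lem} and the computation of the entries
are algebraic. They hold over the field $\mathbb{K}$ of rational
functions in suitable roots of indeterminates $q$ and $t_\alpha$.
For $\mu\prec\lambda$ the difference
$\epsilon_\lambda-\epsilon_\mu$ is nonzero in $\mathbb{K}$, being
positive for $0<q,t_\alpha<1$. Theorem \ref{df:thm} therefore
applies over $\mathbb{K}$, and its eigenfunction specializes to
$p_{\lambda,\Delta}$ throughout that range. It is thus the
Macdonald polynomial with indeterminate parameters.
\end{proof}

\begin{remark}[i]
In Theorem 7.1 of the arXiv version of Ref.~\cite{die-lap-mor},
$b_{\mu\nu}$ is printed without the factor
$q^{\langle\pi,\rho_g\rangle}/|W_\pi|$. The factor is required by
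the relation $d_{\mu\mu}=\epsilon_\mu-\epsilon_\lambda$ stated
there. As a check, take $R=A_1$ and $\lambda=\alpha$. Theorem
\ref{mac:thm} gives $\epsilon_0=1+t$, $\epsilon_\alpha=qt+q^{-1}$,
$a_{\alpha0}=-1$ and $b_{\alpha0}=-q-tq^{-1}$, whence the familiar
\begin{equation*}
p_\alpha=m_\alpha+\frac{(1+q)(1-t)}{1-qt}.
\end{equation*}
\end{remark}

\begin{remark}[ii]
Lemmas \ref{ho:lem} and \ref{mac:lem} also hold for complex
parameters (with $q,t_\alpha\neq0$ and a fixed choice of their
roots). The formulas of Theorems \ref{ho:thm} and \ref{mac:thm}
therefore give the monic eigenfunction whenever
$\mathcal{E}_\lambda\neq0$, which is all that the proof of Theorem
\ref{df:thm} uses.
\end{remark}

\end{document}
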